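\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\fol}{\mathfrak f}
\newcommand{\amb}{\mathfrak a}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\inte}{int}

\title{The space level light bulb theorem by a single homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosanovi\'c and Teichner proved that if a sphere $s$ in the boundary of a manifold
has a framed dual sphere $G$, then the neat $k$-disks bounded by $s$ form a loop
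space: that of the thickened $(k-1)$-disks in the manifold obtained by attaching a
handle along $G$. We give a shorter proof, in all dimensions and with the same
description of the two maps. It does not use Cerf's half-disk fibration. Instead, one
explicit homotopy shifts an arbitrary loop until it is the foliation of an embedded
disk, and keeps embedded disks embedded along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and survey of results}

\subsection{The space level light bulb theorem}
Let $1\le k\le d$, let $M$ be a compact smooth $d$-manifold, and let
$s\colon\Sph^{k-1}\hookrightarrow\partial M$ be an embedding. An embedded disk is
\emph{neat} if it meets $\partial M$ transversely and exactly in its own boundary.
We write $\Emb_s(\D^k,M)$ for the space of neat disks with boundary $s$, in the
$C^\infty$-topology. No assumption of orientability or connectedness is needed. Our
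standing hypothesis is the following.
\begin{equation}\label{setting}
\begin{minipage}{0.85\textwidth}
\emph{Setting with a dual.} We are given a framed embedded sphere
$G\colon\Sph^{d-k}\hookrightarrow\partial M$ that meets $s$ transversely in exactly
one point.
\end{minipage}
\end{equation}

Attach a $(d-k+1)$-handle along $G$ and call the result $M_G$. Let
$u_+\colon\D^{k-1}\hookrightarrow M_G$ be the cocore and $u_0$ its boundary. Fix
$U\in\Emb_s(\D^k,M)$ and a small $\e>0$. Inside $M_G$ the disk $U$ is a
\emph{half-disk}: one half of its boundary is $u_+$ and the other lies in
$\partial M_G$. Let $u_+^\e\colon\D^{k-1}\times[0,\e]\hookrightarrow M_G$ be a collar
of $u_+$ in this half-disk. Following \cite{KT}, we consider three based spaces.
\begin{itemize}
\item $\Emb_{s^\e}(\D^k,M)$ consists of the neat disks equal to $U$ on the closed
$\e$-collar of $\partial\D^k$.
\item $\Emb_{u_0^\e}(\D^{k-1},M_G)$ consists of the neat disks equal to $u_+$ on the
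closed $\e$-collar of $\partial\D^{k-1}$.
\item $\Emb^\e_{u_0^\e}(\D^{k-1},M_G)$ consists of the \emph{$\e$-augmented disks}.
These are the embeddings of $\D^{k-1}\times[0,\e]$ that equal $u_+^\e$ over the same
collar and map the rest to the interior of $M_G$.
\end{itemize}
Slicing a disk $K$ gives a path of $\e$-augmented disks, and the slices of $U$ close
this path up. The resulting loop is the \emph{$\e$-augmented foliation}
$\fol^\e_U(K)$; see \eqref{eq:f} for a formula. Forgetting augmentations gives
$\fol_U(K)$. We reprove the following two theorems of Kosanovi\'c and Teichner
\cite[Theorems A and B]{KT}.

\begin{maintheorem}\label{thmA}
In the setting \eqref{setting} there is a fibration sequence
\[
\Emb_{s^\e}(\D^k,M)\xrightarrow{\ \fol_U\ }\Omega\Emb_{u_0^\e}(\D^{k-1},M_G)
\xrightarrow{\ \delta\ }\Omega^{k-1}\Sph^{d-k},
\]
where $\delta$ is the connecting map for forgetting the augmentation.
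\end{maintheorem}

That is, $\fol_U$ lifts to a weak equivalence with the homotopy fiber of $\delta$.
Theorem~\ref{thmA} is a consequence of the main result.

\begin{maintheorem}[Space level light bulb theorem]\label{thmB}
In the setting \eqref{setting} the map
\[
\fol^\e_U\colon\Emb_{s^\e}(\D^k,M)\longrightarrow
\Omega\Emb^\e_{u_0^\e}(\D^{k-1},M_G)
\]
is a homotopy equivalence, and its inverse $\amb_U$ is given on homotopy groups by
ambient isotopy. More precisely, let $n\ge0$ and let $\gamma_z$, $z\in\Sph^n$, be a
smooth based family of loops. Let $\Phi_{z,t}$ be any smooth based family of ambient
isotopies, with compact support in $\inte M_G$, such that
$\Phi_{z,t}\circ u_+^\e=\gamma_z(t)$. Then
$\pi_n\amb_U[\gamma]=[z\mapsto\Phi_{z,1}\circ U]$.
\end{maintheorem}

The disks $\Phi_{z,1}\circ U$ may agree with $U$ only on a thinner collar. We will see
that this does not change the homotopy groups.

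\begin{remark}
In \cite{KT}, Theorem~\ref{thmA} is written for $\Emb_s$ and $\Emb_{u_0}$, although
$\fol_U$ is defined there, too, on the collared subspace. The translation is a
classical theorem of Cerf \cite[pp.~331, 337]{Cerf61}: the neat embeddings of a
compact manifold that agree with a given one on a closed collar include by a weak
equivalence into those that agree with it on the boundary. We use this for nothing
else.
\end{remark}

\subsection{Comparison with the half-disk proof}
The proofs of Theorem~\ref{thmB} known to us are the original one \cite{KT} and
Budney's shorter account \cite[\S2]{Budney}. Both pass through the space of
half-disks in $M_G$ whose flat face is free to move, and both have four steps:
\begin{enumerate}
\item restriction to the augmented flat face is a fibration;
\item its total space is contractible;
\item its fiber is equivalent to the space of neat disks in $M$;
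\item its connecting map is inverse to the foliation map.
\end{enumerate}
In \cite{KT} these rest, respectively, on Cerf's fibration theorem for manifolds with
corners, an explicit contraction, a stretching argument near the handle, and an
appendix on Hurewicz fibrations.

Here step (3) becomes an equality, because we attach the handle without corners. Steps
(1), (2) and (4) are replaced by the single formula \eqref{eq:shift}, whose properties
are checked by substitution. That formula proves surjectivity and injectivity on
homotopy groups and identifies $\amb_U$, all at once. The remaining inputs are
textbook material: tubular neighborhoods, the disk theorem, flows of vector fields,
partitions of unity, and Whitehead's theorem.

We do not revisit the computations with the Dax invariant in
\cite[Theorems C and D]{KT}.

\section{Preliminaries}

\subsection{Outline}
In Section~\ref{sec:coordinates} we view a disk as an embedding of the half-space
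$\R^{k-1}\times[0,\infty)$ that is standard outside a compact set. Its foliation
records what is seen through a window of width $\e$ that slides off to infinity. An
arbitrary loop of augmented disks is like such a record, except that different
windows may intersect.

In Section~\ref{sec:shift} we discard an initial segment of the loop, and move the
new first window back to the basepoint by an ambient isotopy. An embedded disk
remains embedded under this operation. Once the discarded segment is long enough, only
the standard tail of the loop is left, so every loop has become embedded. This proves
Theorem~\ref{thmB}. A moving window can cross the collar of $U$, so we must allow
supports to grow; Lemma~\ref{lem:support} shows that this is harmless.
Section~\ref{sec:forget} deduces Theorem~\ref{thmA}.

\subsection{Embeddings with compact support}
We collect some standard facts, with proofs in the form we need. Let $Y$ be a manifold
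without boundary. Let $V$ be $\R^m$ or its product with a closed interval or closed
half-line, and fix a proper embedding $U\colon V\hookrightarrow Y$. For a compact set
$C\subseteq V$, let $\E(V,C)$ be the space of embeddings $V\hookrightarrow Y$ that
equal $U$ outside $C$, based at $U$. A family of embeddings is \emph{smooth} if it is
jointly smooth in the parameter and the point of $V$. Parameter spaces $Z$ are compact
manifolds, possibly with corners. We usually write composition as juxtaposition.

\begin{lemma}[Isotopy extension, cf.\ {\cite[Ch.~8]{Hirsch}}]\label{lem:ext}
Let $e_{z,t}\in\E(V,C)$, for $(z,t)\in Z\times[0,R]$, be a smooth family with
$e_{z,0}=U$. Then there is a smooth family of diffeomorphisms $\Psi_{z,t}$ of $Y$,
supported in a common compact set, with $\Psi_{z,0}=\Id$ and $\Psi_{z,t}U=e_{z,t}$.
\end{lemma}
\begin{proof}
The track $(z,t,v)\mapsto(z,t,e_{z,t}(v))$ is a proper embedding, and the velocity
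$\partial_te_{z,t}$ has compact support along it. Extend the velocity by a partition
of unity to a compactly supported family of vector fields on $Y$, and integrate
in~$t$.
\end{proof}

If $e_{z_0,t}=U$ for all $t$, we can also arrange $\Psi_{z_0,t}=\Id$, by passing to
$\Psi_{z,t}\Psi_{z_0,t}^{-1}$.

\begin{lemma}\label{lem:support}
Let $C\subseteq C'$ be compact, and let $\psi_t$ be the flow of a compactly supported
vector field on $V$ tangent to $\partial V$. Suppose that $\psi_t(C)\subseteq C$ and
$\psi_t(C')\subseteq C'$ for $t\ge0$, and that $\psi_T(C')\subseteq C$ for some $T>0$.
Then $\E(V,C)\subseteq\E(V,C')$ is a based homotopy equivalence.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:ext} gives an ambient isotopy with $\Theta_tU=U\psi_t$ for
$t\in[0,T]$. The homotopy $e\mapsto\Theta_t\,e\,\psi_t^{-1}$ fixes $U$ and moves
supports by $\psi_t$. So it preserves both spaces and deforms the larger one into the
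smaller.
\end{proof}

\begin{lemma}\label{lem:smooth}
\textup{(a)} The spaces $\E(V,C)$ and $\Omega\E(V,C)$ are absolute neighborhood
retracts, and hence have the based homotopy type of CW complexes.

\textup{(b)} Let $e\colon Z\to\E(V,C)$ be continuous and let $Z_0\subseteq Z$ be
closed. Suppose that near each point of $Z_0$ the restriction $e|_{Z_0}$ extends to a
smooth family. Then $e$ is homotopic rel $Z_0$ to a smooth family.
\end{lemma}
\begin{proof}
Embed $Y$ properly in $\R^N$ and let $\pi$ be the retraction of a tubular
neighborhood onto $Y$. The smooth maps $g\colon V\to\R^N$ that equal $U$ outside $C$
form an affine Fr\'echet space. Those for which $\pi g$ is defined and is an embedding
form an open subset $\mathcal O$, and $g\mapsto\pi g$ retracts $\mathcal O$ onto
$\E(V,C)$. Taking based loops gives the same description of $\Omega\E(V,C)$. Retracts
of open subsets of Fr\'echet spaces are absolute neighborhood retracts
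\cite{Dugundji}, and these have CW type \cite{Milnor}. This proves (a).

For (b), choose a convex neighborhood $\mathcal W$ of zero with
$e(Z)+\mathcal W\subseteq\mathcal O$. Cover $Z$ by open sets carrying smooth families
$e_i$ with $e_i-e\in\mathcal W$ and $e_i=e$ on $Z_0$. Such families are given near
$Z_0$, and constant ones will do elsewhere. Average the $e_i$ by a partition of unity
to get $e'$. Then $\pi((1-a)e+ae')$, $a\in[0,1]$, is the required homotopy.
\end{proof}

We also use the usual \emph{compression criterion}. A map $f\colon F\to P$ is a weak
equivalence if, for all $n\ge0$, every pair of maps $K\colon\partial\D^n\to F$ and
$\gamma\colon\D^n\to P$ with $\gamma|_{\partial\D^n}=fK$ is homotopic, through such
pairs, to $(K'|_{\partial\D^n},fK')$ for some $K'\colon\D^n\to F$.

\subsection{History}
The half-disk fibration, and with it the idea of retracting a disk into itself, is due
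to Cerf \cite{Cerf63}, \cite[Appendix]{Cerf68}. A related delooping trick for
concordance embeddings appears in \cite[pp.~23--25]{BLR}, \cite{Goodwillie} and
\cite[\S2]{GKK}. Budney and Gabai \cite{BG} treated $M=\Sph^{d-k}\times\D^k$, and
Knudsen and Kupers \cite[\S6.2.4]{KK} give a space level light bulb trick for arcs.
The general theorem, with the identification of both maps, is from \cite{KT}.

Several of our ingredients come from these sources. The expression
$\theta_{-t}K\tau_t$ below has the form of the contraction in \cite[\S3.1]{KT}. Budney
\cite[\S2]{Budney} suggests blowing up the flat face to identify the fiber, uses
smooth families and CW type, and compares scanning with isotopy extension by a square
like the one in our Lemma~\ref{lem:compare}. The corner-free attachment of handles is
in the manner of Kosinski \cite[VI.6]{Kosinski}.

The step that is new, to our knowledge, is Proposition~\ref{prop:shift}. Choosing the
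retraction to be a \emph{flow} makes it act on the loop space by a shift of time, and
this is what lets us drop the fibration.

\section{Spaces of disks and loops of augmented disks}

\subsection{From neat disks to half-spaces}\label{sec:coordinates}
Let $s(p)=G(g_0)$ be the intersection point, and let $q\in\partial\D^k$ be antipodal
to $p$. Identify $\D^k\setminus\{q\}$ with the half-space $\R^k_+$ by a M\"obius
transformation sending $p$ to $0$, and reparametrize the radius so that large radii
are replaced by their logarithms. We use polar coordinates $y=rx$, where $x$ lies in
the unit hemisphere $\D^{k-1}\subseteq\R^k_+$. Near $q$ the field $\partial_r$
generates the M\"obius dilations, so it extends smoothly by zero over $q$.

The framing of $G$ gives a tubular neighborhood
$T\colon\Sph^{d-k}\times\{y\in\R^k_+:|y|<r_0\}\hookrightarrow M$. By transversality we
may choose it so that $T(g_0,y)=U(y)$. (This may require multiplying the framing by a
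constant matrix, which does not affect $M_G$.) We attach the handle by setting
\[
M_G=(M\setminus G)\cup\big(\{v\in\R^{d-k+1}:|v|<r_0\}\times\D^{k-1}\big),
\qquad T(g,rx)\sim(rg,x)\quad\text{for }0<r<r_0 .
\]
The cocore is $u_+=\{0\}\times\D^{k-1}$, and its complement is $M\setminus G$. Writing
$Y=\inte M_G$, we therefore have
\begin{equation}\label{eq:interior}
\inte M=Y\setminus u_+ .
\end{equation}

In the handle $U(rx)=(rg_0,x)$, so $(x,r)\mapsto U(rx)$ extends smoothly to $r=0$,
where it equals $u_+$. This is the half-disk. Identify $\inte\D^{k-1}$ with $\R^{k-1}$
so that the $\e$-collar becomes $\{|x|\ge1\}$. The part of the half-disk that lies in
$Y$ is then a proper embedding
\[
U\colon H=\R^{k-1}\times[0,\infty)\hookrightarrow Y ,
\]
and $\inte H$ is identified with $\inte\D^k$. Let $Q\subseteq\inte\D^k$ be the closed
ball bounded by the $\e$-collar. Any two smooth closed $k$-balls in $\R^k$ are related
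by a compactly supported diffeomorphism, by the disk theorem \cite[Ch.~8]{Hirsch}. So,
after changing the identification on a compact subset of $\inte H$, we may assume that
$Q$ is a round ball in $\{|x|<1,\ \e<r<1\}$. As the collar $u_+^\e$ we take $u=U|_S$,
where $S=\R^{k-1}\times[0,\e]$.

The field $\partial_r$ is smooth on the compact half-disk, and tangent to
$\partial M_G$ where the half-disk meets it. Extend it by a partition of unity to a
field on $M_G$ tangent to the boundary. Its flow $\theta_t$ exists for all time,
preserves $Y$, and satisfies
\begin{equation}\label{eq:flow}
\theta_tU=U\tau_t\quad\text{for }t\ge0,\qquad\text{where }\tau_t(x,r)=(x,r+t).
\end{equation}

For integers $R\ge1$ put $Q_R=\{|x|\le R,\ \e\le r\le R\}$, and define
\begin{gather*}
F=\E(H,Q),\qquad F_R=\E(H,Q_R),\qquad B_R=\E(S,\{|x|\le R\}),\\
P_R=\{\gamma\colon[0,\infty)\to B_R\ \text{continuous}:\
\gamma(t)=u\ \text{for } t=0\text{ and for }t\ge R\}.
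\end{gather*}
An element of $F_R$ sends $\partial H$ onto $u_+\cap Y$. By \eqref{eq:interior} it
sends $\inte H$ into $\inte M$, so it extends by $U$ to a neat disk in $M$.
Conversely, the interior of a disk in $\Emb_{s^\e}(\D^k,M)$ misses $u_+$, and so
extends by $u_+$ to an element of $F$. Thus
\[
F=\Emb_{s^\e}(\D^k,M),\qquad B_1=\Emb^\e_{u_0^\e}(\D^{k-1},M_G),\qquad
P_1=\Omega B_1 .
\]

\begin{lemma}\label{lem:R}
The inclusions $F\subseteq F_R$, $B_1\subseteq B_R$ and $P_1\subseteq P_R$ are homotopy
equivalences.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:support}. For the first inclusion use the field $v\mapsto c-v$,
where $c$ is the center of $Q$, cut off outside the convex set $Q_R$ so as to have
compact support in $\inte H$. For the second use $(x,r)\mapsto(-x,0)$, cut off outside
$\{|x|\le R\}$. The third is obtained from the second by taking loops and
reparametrizing.
\end{proof}

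We now define $f\colon F_R\to P_R$, compatibly in $R$, by
\begin{equation}\label{eq:f}
f(K)(t)=\theta_{-t}\,K\,\tau_t|_S .
\end{equation}
In words, $K\tau_t|_S$ is the slice of $K$ at height $t$, and $\theta_{-t}$ carries it
back along the slices of $U$. By \eqref{eq:flow} we have $f(K)\in P_R$, and $f(U)$ is
the constant loop. The foliation map $\fol^\e_U\colon F\to P_1$ is $f$ with its loops
traversed backwards, so that they follow the direction used in \cite{KT}.

The next lemma only serves to match this with the definition in \cite[\S3.1]{KT}. There
one chooses a homotopy $\rho_a(K)$ from $U$ to $K$ through half-disks and restricts it
to $S$. All such choices give our map.

\begin{lemma}\label{lem:compare}
Let $C\subseteq H$ be compact, and let $\rho\colon[0,1]\times F\to\E(H,C)$ be
continuous, with $\rho_0(K)=U$ and $\rho_1(K)=K$. Then
$K\mapsto(a\mapsto\rho_a(K)|_S)$ is homotopic to $\fol^\e_U$ as a map to $\Omega B_R$,
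for large $R$.
\end{lemma}
\begin{proof}
Choose $R$ with $C\subseteq\{|x|\le R,\ r\le R\}$. Consider the square
$(a,t)\mapsto\theta_{-t}\,\rho_a(K)\,\tau_t|_S$ on $[0,1]\times[0,R]$, which depends
continuously on $K$. The side $t=0$ is the given loop, the side $a=1$ is $f(K)$, and
the other two sides are constant.
\end{proof}

\begin{remark}
In \cite{KT}, $M$ is identified with the complement of a tubular neighborhood of $u_+$
in $M_G$. That inclusion of $\inte M$ differs from \eqref{eq:interior} by a radial
isotopy in the handle, which preserves the half-disk $U$. Conjugating by this isotopy,
as in Lemma~\ref{lem:support}, is a homotopy between the two ways of regarding a neat
disk as a half-disk.
\end{remark}

\subsection{From loops to disks}\label{sec:shift}
Here is the homotopy on which the proof rests.

\begin{prop}\label{prop:shift}
Let $\gamma\in P_R$. Let $\Psi_a$, $a\in[0,R]$, be an isotopy of $Y$ supported in a
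compact set $L$, with $\Psi_0=\Id$ and $\Psi_au=\gamma(a)$. Choose $R'\ge R$ with
$U^{-1}(L)\subseteq\{|x|<R',\ r<R'\}$. Then $\Psi_R^{-1}U\in F_{R'}$, and
\begin{equation}\label{eq:shift}
\gamma^a(t)=\theta_{-t}\,\Psi_a^{-1}\,\theta_t\,\gamma(a+t),\qquad a\in[0,R],
\end{equation}
is a path in $P_{R'}$ from $\gamma$ to $f(\Psi_R^{-1}U)$. Moreover, if $\gamma=f(K)$
with $K\in F_R$, then $\gamma^a=f(K^a)$, where
\[
K^a=\Psi_a^{-1}\,\theta_{-a}\,K\,\tau_a
\]
is a path in $F_{R'}$ from $K$ to $\Psi_R^{-1}U$.
\end{prop}
\begin{proof}
The embedding $\Psi_R^{-1}U$ equals $U$ on $S$, because $\Psi_Ru=\gamma(R)=u$. It also
equals $U$ outside $U^{-1}(L)$. So it lies in $F_{R'}$.

Each $\gamma^a(t)$ is an embedding, and $\gamma^a(0)=\Psi_a^{-1}\gamma(a)=u$. If
$|x|\ge R'$ or $t\ge R'$, then
\[
\theta_t\,\gamma(a+t)(x,r)=\theta_tU(x,r)=U(x,r+t)\notin L .
\]
This point is fixed by $\Psi_a$, so $\gamma^a(t)(x,r)=U(x,r)$. Hence
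$\gamma^a\in P_{R'}$. Clearly $\gamma^0=\gamma$. Since $\gamma(R+t)=u$,
\[
\gamma^R(t)=\theta_{-t}\Psi_R^{-1}\theta_tu=\theta_{-t}\Psi_R^{-1}U\tau_t|_S
=f(\Psi_R^{-1}U)(t).
\]

Now let $\gamma=f(K)$. Each $K^a$ is an embedding, and
$K^a|_S=\Psi_a^{-1}\gamma(a)=u$. If $|x|\ge R'$ or $r\ge R'$, then
$\theta_{-a}K\tau_a(x,r)=U(x,r)\notin L$, so $K^a(x,r)=U(x,r)$. Hence $K^a\in F_{R'}$.
We have $K^0=K$, and $K^R=\Psi_R^{-1}U$ because $K\tau_R=U\tau_R=\theta_RU$. Finally,
since $\theta$ is a flow and $\tau_a\tau_t=\tau_{a+t}$,
\[
f(K^a)(t)=\theta_{-t}\Psi_a^{-1}\theta_t\cdot\theta_{-(a+t)}K\tau_{a+t}|_S
=\gamma^a(t).\qedhere
\]
\end{proof}

\subsubsection{The proof of Theorem~\ref{thmB}}
Let $F_\infty$ and $P_\infty$ be the colimits of the $F_R$ and the $P_R$. The
inclusions are closed, so each compact family lies in a finite stage. By
Lemma~\ref{lem:R}, the maps $F\to F_\infty$ and $P_1\to P_\infty$ are weak
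equivalences. We check the compression criterion for $f\colon F_\infty\to P_\infty$.

Let $K\colon\partial\D^n\to F_R$ and $\gamma\colon\D^n\to P_R$ satisfy
$\gamma_z=f(K_z)$ for $z\in\partial\D^n$. First use Lemma~\ref{lem:smooth}(b) to make
$K$ smooth, carrying $\gamma$ along by homotopy extension. Then use it to make
$(z,t)\mapsto\gamma_z(t)$ smooth on $\D^n\times[0,R]$, relative to the boundary. The
required local extensions are $f(K_{z/|z|})(t)$ near $\partial\D^n\times[0,R]$, and the
constant $u$ near the rest of the boundary.

Lemma~\ref{lem:ext} now gives $\Psi_{z,a}$, with a common compact support, such that
$\Psi_{z,a}u=\gamma_z(a)$. By Proposition~\ref{prop:shift}, the pairs
$(K^a_z,\gamma^a_z)$ form a homotopy from $(K,\gamma)$ to the pair determined by
\[
K'\colon\D^n\to F_{R'},\qquad K'_z=\Psi_{z,R}^{-1}U .
\]
So $f\colon F_\infty\to P_\infty$ is a weak equivalence, and hence so are
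$f\colon F\to P_1$ and $\fol^\e_U$. By Lemma~\ref{lem:smooth}(a) and Whitehead's
theorem, $\fol^\e_U$ has a based homotopy inverse $\amb_U$.

Finally, let $\gamma_z$ and $\Phi_{z,t}$ be as in the theorem. By
Lemmas~\ref{lem:smooth}(b) and~\ref{lem:ext}, every class in $\pi_nP_1$ is represented
by such data. The reversed loop $\bar\gamma_z$ is covered by the isotopy
$\Psi_{z,a}=\Phi_{z,1-a}\Phi_{z,1}^{-1}$, and $\Psi_{z,1}^{-1}=\Phi_{z,1}$. So
\eqref{eq:shift} is a based homotopy from $\bar\gamma_z$ to $f(\Phi_{z,1}U)$. Thus
$\pi_n\fol^\e_U$ sends the class $[\Phi_{z,1}U]\in\pi_nF_\infty\cong\pi_nF$ to
$[\gamma]$, as claimed.\qed

\section{Forgetting augmentations}\label{sec:forget}
As in \cite[\S5.1]{KT}, Theorem~\ref{thmA} follows by replacing augmentations with
normal vector fields. We include this standard argument for completeness.

Let $B^0_R=\E(\R^{k-1},\{|x|\le R\})$, based at $u_+$, so that
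$B^0_1=\Emb_{u_0^\e}(\D^{k-1},M_G)$. Let $B^\uparrow_R$ be the space of pairs
$(e,\nu)$, where $e\in B^0_R$ and $\nu$ is a vector field along $e$ that is nowhere
tangent to $e$ and equals $\partial_ru|_{r=0}$ for $|x|\ge R$. Forgetting the
augmentation is the composite
\[
B_R\xrightarrow{\ j\ }B^\uparrow_R\xrightarrow{\ \mathrm{pr}\ }B^0_R,\qquad
j(b)=(b|_{r=0},\,\partial_rb|_{r=0}),\qquad \mathrm{pr}(e,\nu)=e .
\]

\begin{prop}\label{prop:forget}
The map $j\colon B_1\to B_1^\uparrow$ is a weak equivalence. The map
$\mathrm{pr}\colon B_1^\uparrow\to B_1^0$ is locally trivial, and its fiber over $u_+$
maps by a weak equivalence to $\Omega^{k-1}\Sph^{d-k}$.
\end{prop}
\begin{proof}
The conjugation used for $B_R$ in Lemma~\ref{lem:R} also shows that
$B_1^\uparrow\subseteq B_R^\uparrow$ is a homotopy equivalence. So we may again check
the compression criterion while allowing $R$ to grow. Suppose we are given
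$(e_z,\nu_z)\in B_R^\uparrow$ for $z\in\D^n$, with lifts $b_z\in B_R$ for
$z\in\partial\D^n$. Take $Y\subseteq\R^N$ and $\pi$ as in Lemma~\ref{lem:smooth}.
Write $\hat b=b-b|_{r=0}-r\,\partial_rb|_{r=0}$ for the Taylor remainder, and put
\[
c_z=\pi\big(e_z+r\nu_z+|z|\,\hat b_{z/|z|}+(1-|z|)\,\hat u\big).
\]
This is defined for small $r$, and equals $u$ wherever $|x|\ge R$. It satisfies
$j(c_z)=(e_z,\nu_z)$, and $c_z=b_z$ for $z\in\partial\D^n$.

Choose $R'>R$ so that $u(\{|x|\ge R'\})$ misses a compact neighborhood $L$ of
$\bigcup_ze_z(\{|x|\le R\})$. By compactness there is $\eta>0$ such that every $c_z$
embeds $\{|x|\le R',\,r\le\eta\}$ and sends $\{|x|\le R,\,r\le\eta\}$ into $L$. Then
$c_z$ embeds $W=\{r\le\eta\}\cup\{|x|\ge R'\}$. Let $\lambda(x)\ge0$ be smooth,
compactly supported, and equal to $1/\eta$ for $|x|\le R'$. The embeddings
\[
\kappa_a\colon S\hookrightarrow S,\qquad
\kappa_a(x,r)=\Big(x,\frac{r}{1+a\lambda(x)r}\Big),\qquad a\in[0,1],
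\]
agree with the identity to first order along $r=0$, and $\kappa_1(S)\subseteq W$. So
$b_z\kappa_a$ deforms the given lifts to the boundary values of the lifts
$c_z\kappa_1$, which are defined on all of $\D^n$. This proves the first claim.

For $e'$ near $e$, the orthogonal projections between the tangent spaces of $e$ and
$e'$, and between their normal spaces in $Y$, give an isomorphism
$e^*TY\to e'^*TY$. It depends continuously on $e'$, preserves tangency, and is the
identity for $|x|\ge1$. So $\mathrm{pr}$ is locally trivial. In the coordinates of the
handle, the normal component of a field along $u_+$ is a smooth map
$\R^{k-1}\to\R^{d-k+1}\setminus\{0\}$ equal to $g_0$ for $|x|\ge1$, and the tangential
component ranges over a vector space. Normalizing the normal component therefore gives
the weak equivalence to $\Omega^{k-1}\Sph^{d-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
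A locally trivial map over a metrizable space is a fibration. Its connecting map
$\delta$ gives a fibration sequence
$\Omega B_1^\uparrow\to\Omega B_1^0\to\Omega^{k-1}\Sph^{d-k}$. By Theorem~\ref{thmB}
and Proposition~\ref{prop:forget}, the map
$\Omega j\circ\fol^\e_U\colon F\to\Omega B_1^\uparrow$ is a weak equivalence. Its
composite with $\Omega\,\mathrm{pr}$ is $\fol_U$.
\end{proof}

\end{document}
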